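# The Hochs–Mathai index as a local boundary index, and when quantization commutes with reduction for proper actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** X. Wang proved that, for proper actions of non-compact groups, the Hochs–Mathai index equals an Atiyah–Patodi–Singer (APS) index when a deformation parameter is large. We show that both equal the index of the undeformed Dirac operator with a local boundary condition. We then show that this index is the Riemann–Roch number of the reduced space once the power of the prequantum line bundle exceeds an explicit Lie-theoretic threshold, which is sharp for every group. This determines exactly the groups for which the Hochs–Mathai conjecture holds; it fails for $SL_2(\mathbb R)$. We also prove the Hochs–Landsman conjecture for all unimodular Lie groups when the reduced space is non-empty, and show that this proviso is needed.

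## 1. Introduction

### 1.1 Setting and known results

Let a Lie group $G$, not necessarily connected or unimodular, act properly and isometrically on a complete Riemannian manifold $N$. Let $E=E^+\oplus E^-$ be an equivariant Hermitian Clifford module, with an invariant Clifford connection and Dirac operator $D$. An equivariant map $\Phi:N\to\mathfrak g$ defines the invariant vector field $v(x)=\Phi(x)^N(x)$. We assume that its zero set $Z$ is cocompact.

A *domain* is a closed, invariant, cocompact, codimension-zero submanifold $W\subset N$ with smooth, possibly empty, boundary on which $v$ has no zero. Two indices are defined using invariant sections (see §2):

- the Hochs–Mathai index $\operatorname{ind}_{HM}$ of $D+iTc(hv)$ on $N$, for a suitable function $h$;
- the APS index $\operatorname{ind}_{APS}(T)$ of $D+iTc(v)$ on a domain $W\supset Z$.

The **Hamiltonian setting** is the following special case.

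- $(N,\omega)$ is symplectic, and the metric is $\omega(\cdot,J\cdot)$ for an invariant compatible $J$.
- $E=\Lambda^{0,*}T^*N\otimes L^p$, where $p\ge1$ and $L$ is an equivariant prequantum line bundle.
- The moment map is given by $\nabla^L_{X^N}-\mathcal L_X=2\pi i\mu_X$, so that $d\mu_X=\omega(X^N,\cdot)$.
- $\Phi(x)$ is dual to $\mu(x)$ for an equivariant family of inner products $(\cdot,\cdot)_x$ on $\mathfrak g^*$.
- $0$ is a regular value of $\mu$.

In this setting we write $I_p$ for $\operatorname{ind}_{HM}$. We write $RR(N_0,L_0^p)$ for the index of the Spin$^c$ Dirac operator of the compact orbifold $N_0=\mu^{-1}(0)/G$, twisted by the reduced bundle.

To my knowledge, the best previous results are these.

1. Wang [Wa, Theorem 5.5] proved $\operatorname{ind}_{HM}=\operatorname{ind}_{APS}(T)$ for sufficiently large $T$. This extends a theorem of Ma and Zhang [MaZ] for compact groups. Braverman [Br] proved cobordism invariance of $\operatorname{ind}_{HM}$ for unimodular $G$.
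2. Hochs and Mathai [HM] proved $I_p=RR(N_0,L_0^p)$ for sufficiently large $p$, when $G$ acts freely on $\mu^{-1}(0)$. The **Hochs–Mathai conjecture** [HM, §1.3] asserts this equality for $p=1$.
3. The case of unimodular $G$ and compact $N/G$ is the **Hochs–Landsman conjecture** [HL, Conjecture 1.1]. It was proved in [HL] when $G$ has a discrete cocompact normal subgroup. Mathai and Zhang [MZ] proved it when $\mathfrak g^*$ has an $\operatorname{Ad}(G)$-invariant inner product, and proved the version for large $p$ in general.
4. For reductive groups, under further hypotheses, Hochs and Song [HS, Theorem 2.13] expressed the invariant Spin$^c$ index as a combination of Spin$^c$ quantizations of shifted reduced spaces. That formula does not identify it with $RR(N_0,L_0)$.

### 1.2 New results

Let $\nu$ be the inward unit normal of a domain $W$. On $\partial W$ put
$$\chi=-i\,c(\nu)c(v/|v|).$$
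This is a Hermitian involution that preserves $E^\pm$.

**Theorem A.** *Let $W\supset Z$ be a domain. The undeformed operator*
$$D^+:\{s\in H^1(W,E^+)^G:\ \chi s=-s\text{ on }\partial W\}\longrightarrow L^2(W,E^-)^G$$
*is Fredholm. Its index $I(W)$ satisfies*
$$\operatorname{ind}_{HM}=I(W)=\operatorname{ind}_{APS}(T)\qquad\text{for every }T>T_0,$$
*where $T_0$ is the norm of an explicit zero-order operator on $\partial W$, given in (3).*

This contains Wang's theorem. The new middle term involves no large parameter, no spectral projection and no choice of cut-off function.

To evaluate the index, call $(\xi,\beta)\in\mathfrak g^*\times\mathfrak g$ an *elliptic pair* if $\exp(\mathbb R\beta)$ is relatively compact and fixes $\xi$, and $\langle\xi,\beta\rangle>0$. For $a>0$ let $\mathfrak g_a=\ker((\operatorname{ad}\beta)^2+a^2)$. Let $n_a$ be the number of positive squares on $\mathfrak g_a$ of the quadratic form
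$$q(X)=\langle\xi,[X,[X,\beta]]\rangle .$$
Define
$$\rho(\xi,\beta)=\tfrac12\sum_{a>0}a\,n_a .$$
In the Hamiltonian setting, $(\mu(x),\Phi(x))$ is an elliptic pair for every $x\in Z\setminus\mu^{-1}(0)$, because $\Phi(x)\in\mathfrak g_x$.

**Theorem B.** *In the Hamiltonian setting, suppose that*
$$2\pi p\,\langle\mu(x),\Phi(x)\rangle>\rho(\mu(x),\Phi(x))\qquad\text{for all }x\in Z\setminus\mu^{-1}(0).$$
*Then all three indices in Theorem A equal $RR(N_0,L_0^p)$.*

**Theorem C (sharpness).** *Let $(\xi,\beta)$ be an elliptic pair such that $t\mapsto\exp t\beta$ has minimal period $2\pi$ and $\lambda=2\pi\langle\xi,\beta\rangle$ is an integer. Let $p\geq 1$ satisfy $p\lambda\le\rho(\xi,\beta)$. Then there is an instance of the Hamiltonian setting in which:*

- *$N/G$ is connected;*
- *$G$ acts freely on $\mu^{-1}(0)$, and $N_0$ is a complex projective space;*
- *$Z=\mu^{-1}(0)\sqcup Gx$, with $(\mu(x),\Phi(x))=(\xi,\beta)$;*
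- *$I_p=RR(N_0,L_0^p)\pm1$.*

**Corollary.**

1. *The Hochs–Mathai conjecture holds for all instances of the Hamiltonian setting with group $G$ if and only if $q\le0$ for every elliptic pair of $G$.*
2. *It holds for connected nilpotent groups, simply connected solvable groups and $SU(2)$. It fails for every connected non-compact semisimple group with finite centre.*
3. *For $SL_2(\mathbb R)$, the equality $I_p=RR(N_0,L_0^p)$ always holds when $p\ge3$. For each of $p=1,2$ it fails on some connected $N$ with $N_0\neq\emptyset$.*

The manifolds in Theorem C are not cocompact. The cocompact case behaves differently.

**Theorem D.** *Let a unimodular Lie group $G$ act properly and cocompactly on a symplectic manifold $N$, with equivariant moment map $\mu$. If $\mu^{-1}(0)\ne\emptyset$, then the identity component $G_0$ is compact.*

*Consequently, in the Hamiltonian setting with $G$ unimodular, $N/G$ compact and $N_0\neq\emptyset$, one has $I_p=RR(N_0,L_0^p)$ for all $p\ge1$. So the Hochs–Landsman conjecture holds whenever $N_0\neq\emptyset$. It can fail when $N_0=\emptyset$.*

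The deformation of transmission conditions in §3 follows an idea used by Bär and Ballmann [BB]. Proposition 4.1 refines the pointwise method of Tian and Zhang [TZ]. The local model in §6 is that of Marle and Guillemin–Sternberg.

## 2. Analysis on invariant sections

Sections are $G$-invariant unless stated otherwise.

### 2.1 Integration

Fix a cut-off function $f\ge0$. This is a smooth function that vanishes identically on no orbit and whose support meets each closed cocompact set in a compact set. Put $(s,s')=\int f^2\langle s,s'\rangle$. Define Sobolev norms and the boundary product $(\cdot,\cdot)_\partial$ with the same weight. Over a cocompact set, different choices of $f$ give equivalent norms, and the Rellich and trace theorems hold [MZ, Wa].

For a section $\varphi$ that need not be invariant but has support of the above kind, set
$$\bar\varphi=\int_Gg^*\varphi\,dg\Big/\int_Gg^*f^2\,dg,$$
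using left Haar measure. Numerator and denominator transform by the same character, so $\bar\varphi$ is invariant. Fubini's theorem gives $\int\varphi=\int f^2\bar\varphi$ for compactly supported functions.

Let $\kappa=\overline{f\,df}$ and $\operatorname{div}_fX=\operatorname{div}X+2\kappa(X)$. For an invariant vector field $X$ with cocompact support, the divergence theorem becomes
$$\int f^2\operatorname{div}_fX=-\int_{\partial}f^2\langle X,\nu\rangle. \tag{1}$$
Hence $\mathcal D=D+c(\kappa)$ satisfies Green's formula
$$(\mathcal Ds,s')-(s,\mathcal Ds')=-(c(\nu)s,s')_\partial .$$
Under $s\mapsto fs$, the operator $\mathcal D$ is the operator $P_fD$ of [MZ, Wa]. If $G$ is unimodular, we can arrange $\int_Gg^*f^2\,dg=1$, and then $\kappa=0$.

Averaging test sections shows that an invariant weak solution, tested against invariant sections, is a distributional solution. So interior elliptic regularity applies. Completeness provides invariant exhausting bump functions with cocompact support and gradient tending to zero. By the usual argument, $\mathcal D$ plus any invariant Hermitian endomorphism is therefore essentially self-adjoint on $N$.

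### 2.2 The Hochs–Mathai index

For $X\in\mathfrak g$, the operator $m(X)=\nabla_{X^N}-\mathcal L_X$ is an endomorphism of $E$. Let $w=hv$, with $h>0$ invariant. On invariant sections $\nabla_w=m(h\Phi)$. So the anticommutator of $\mathcal D$ and $ic(w)$ acts as the endomorphism
$$R_w=\text{Hermitian part of }\Big(i\sum_jc(e_j)c(\nabla_{e_j}w)-2i\,m(h\Phi)\Big). \tag{2}$$
We may take the Hermitian part because the anticommutator is symmetric. This removes the term $-2i\kappa(w)$.

Call $h$ *admissible* if, outside a cocompact set, $|w|\ge1$ and $R_w\ge-C|w|^2$ on invariant sections, for some constant $C$. These are the estimates underlying the definitions in [HM, Br, Wa].

Admissible functions exist. Let $u\ge0$ be smooth, invariant and proper on $N/G$. Take $h=1/\varphi(u)$, with $\varphi>0$ and $|\varphi'|$ decaying so fast that $|v|^2\ge\varphi^2+\varphi\|R_v\|+|\varphi'||du||v|$ near infinity.

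Put $\mathcal D_T=\mathcal D+iTc(w)$. Then $\operatorname{ind}_{HM}$ is the index of the closure of $\mathcal D_T^+$, for admissible $h$ and large $T$.

### 2.3 The boundary operator

Let
$$D_\partial=-\sum_{j<\dim N}c(\nu)c(e_j)\nabla_{e_j}+\tfrac12\operatorname{tr}\mathrm{II}$$
be the usual boundary Dirac operator, and let $B=D_\partial-c(\nu)c(\kappa|_{T\partial W})$. This is Wang's $P_fD_\partial$. By §2.1 applied to $\partial W$, it is self-adjoint with domain $H^1(\partial W)$.

The boundary operator of $\mathcal D+iTc(v)$ is $B_T=B+T|v|\chi$. The index $\operatorname{ind}_{APS}(T)$ is that of $(\mathcal D+iTc(v))^+$ on the $H^1$ sections whose boundary values lie in the negative spectral subspace of $B_T$.

For $\eta$ tangent to $\partial W$, the anticommutator of $c(\nu)c(\eta)$ and $c(\nu)c(v)$ is $-2\langle\eta,v\rangle$. Thus the first-order part of $B\chi+\chi B$ is a multiple of $\nabla_v$, which equals $m(\Phi)$ on invariant sections. So
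$$B_0=\tfrac12(B+\chi B\chi)$$
acts as a smooth bundle endomorphism. It commutes with $\chi$, while $A=B-B_0$ is self-adjoint and anticommutes with $\chi$. Define
$$T_0=\big\||v|^{-1}B_0\big\|_{L^2(\partial W)\to L^2(\partial W)}. \tag{3}$$

We need two identities for $H^1$ sections, on $W$ or on the closure of its complement, supported in a fixed cocompact set:
$$\|\mathcal Ds\|^2=\|\nabla s\|^2-(As,s)_\partial+O(\|s\|_1\|s\|), \tag{4}$$
$$\|\mathcal D_Ts\|^2=\|\mathcal Ds\|^2+\big((T^2|w|^2+TR_w)s,s\big)-T(|w|\chi s,s)_\partial . \tag{5}$$

For (4), apply the integrated Lichnerowicz formula to the compactly supported section $fs$. Its boundary term is $-(Bs,s)_\partial+O(\|s\|_\partial^2)$, and $\|s\|_\partial^2\le C\|s\|_1\|s\|$. The terms containing $df$, $\kappa$ or curvature are $O(\|s\|_1\|s\|)$. Identity (5) is Green's formula applied to $ic(w)s$ and $s$.

## 3. Proof of Theorem A

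Call a bounded operator *semi-Fredholm* if it has finite-dimensional kernel and closed range. Its index lies in $\mathbb Z\cup\{-\infty\}$. The index is unchanged by compact perturbations and along norm-continuous paths of such operators [K, Ch. IV, §5].

### 3.1 Cutting along the boundary

Let $W'$ be the closure of $N\setminus W$, and take $T$ large. Let $\mathcal H$ consist of the sections $s=(s_1,s_2)$ on the disjoint union $W\sqcup W'$ that are $H^1$ on cocompact sets and satisfy $s,\mathcal D_Ts\in L^2$. Give it the graph norm plus the $H^1$ norm on a collar of the boundary.

The boundary operators of $W'$ are $-\chi$ and $-A$. With $\pi_\pm=(1\pm\chi)/2$ and $0\le t\le1$, define
$$\mathcal H_t=\{s\in\mathcal H:\ \pi_+s_1=t\pi_+s_2,\quad \pi_-s_2=t\pi_-s_1\ \text{ on }\partial W\}.$$
Then $\mathcal H_1$ is the domain of the self-adjoint operator $\mathcal D_T$ on $N$. The space $\mathcal H_0$ imposes the local boundary condition on each of $W$ and $W'$.

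For $s\in\mathcal H_t$ the two boundary terms in (4) cancel:
$$(As_1,s_1)_\partial-(As_2,s_2)_\partial=2\operatorname{Re}\big[(A\pi_+s_1,\pi_-s_1)_\partial-(A\pi_+s_2,\pi_-s_2)_\partial\big]=0 .$$
Choose an invariant function $\varphi$ with cocompact support, equal to $1$ near $W$, the collar, and the set where the admissibility inequalities fail. Apply (4) to $\varphi s$. Apply (5), by approximation, to $(1-\varphi)s$. This gives
$$\|s\|_{\mathcal H}\le C\big(\|\mathcal D_Ts\|+\|s\|_{L^2(\operatorname{supp}\varphi)}\big).$$
By Rellich's theorem, $\mathcal D_T^\pm$ is semi-Fredholm on each $\mathcal H_t$.

Trivialize $E$ across the collar by parallel transport, and view $s_1,s_2$ as functions of the distance $r$ to $\partial W$. Define
$$\mathcal K(s_1,s_2)=\eta(r)\,(\pi_+s_2,\ \pi_-s_1),$$
where $\eta$ is a bump function supported in the collar with $\eta(0)=1$. Then $\mathcal K^2=0$, and $1+t\mathcal K$ maps $\mathcal H_0$ isomorphically onto $\mathcal H_t$. Hence the indices do not depend on $t$.

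For an invariant union $U$ of components of $W\sqcup W'$, let $j^\pm(U)$ be the index of $\mathcal D^\pm_T$ on $U$ with the local condition. We have shown that
$$j^\pm(W)+j^\pm(W')=\pm\operatorname{ind}_{HM}. \tag{6}$$
In particular, all these indices are finite.

Since $\chi$ anticommutes with $c(\nu)$, Green's formula shows that $\mathcal D_T$ with the local condition is symmetric. Its kernel is therefore orthogonal to its range, so $j^+(U)+j^-(U)\le0$. The same holds for the complement of $U$, and by (6) the two sums add up to zero. Thus $j^+(U)+j^-(U)=0$. It follows that
$$\text{if $\mathcal D_T$ with the local condition is injective on $U$, then }j^\pm(U)=0. \tag{7}$$

The field $w$ has no zero on $W'$, so $T^2|w|^2+TR_w\ge1$ there for large $T$. The boundary term in (5) is non-negative under the local condition. Hence $\mathcal D_T$ is injective on $W'$, and $j^+(W')=0$.

On $W$, zero-order terms are compact perturbations. So $D^+$ is Fredholm and $I(W)=j^+(W)=\operatorname{ind}_{HM}$. For the same reason, when $U\subset W$, statement (7) holds with any $T$ and $h$.

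### 3.2 The APS condition

The trace space of $H^1(W)$ is $H^{1/2}(\partial W)=\operatorname{dom}|A|^{1/2}$. The trace has the bounded right inverse $\mathcal Ey=\eta(r)e^{-r\sqrt{1+A^2}}y$.

Suppose that $\sigma_t$ is a norm-continuous path of even involutions of $H^{1/2}(\partial W)$ such that
$$(Ay,y)_\partial\le C\|y\|_\partial^2\qquad\text{whenever }\sigma_ty=-y. \tag{8}$$
By (4), $D^+$ is semi-Fredholm on $\{s:\sigma_t(s|_\partial)=-s|_\partial\}$. These spaces are the ranges of the norm-continuous projections $s\mapsto s-\frac12\mathcal E(1+\sigma_t)(s|_\partial)$. So the index is independent of $t$. It remains to join $\operatorname{sign}B_T$ to $\chi$ by such paths, for $T>T_0$.

*First path.* Let $V_t=(1-t)(B_0+T|v|\chi)+t\chi$. By (3), $\chi V_t\ge c>0$. Since $\chi A$ is skew-symmetric,
$$\operatorname{Re}((A+V_t)y,\chi y)_\partial\ge c\|y\|_\partial^2 .$$
So the self-adjoint operator $A+V_t$ is invertible. Put $\sigma_t=\operatorname{sign}(A+V_t)$. Then (8) holds because $V_t$ is bounded. Norm continuity on $H^{1/2}$ follows from
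$$\sigma_t-\sigma_{t'}=\frac1\pi\int_{\mathbb R}(A+V_t+i\tau)^{-1}(V_{t'}-V_t)(A+V_{t'}+i\tau)^{-1}\,d\tau .$$
This path joins $\operatorname{sign}B_T$ to $\operatorname{sign}(A+\chi)$.

*Second path.* Put
$$\sigma_t=\Big(tA+\chi\sqrt{1+(1-t^2)A^2}\Big)(1+A^2)^{-1/2}.$$
These are self-adjoint involutions, and they are norm-continuous on $H^{1/2}$ by the functional calculus. We have $\sigma_1=\operatorname{sign}(A+\chi)$ and $\sigma_0=\chi$. If $\sigma_ty=-y$, then
$$(Ay,y)_\partial=-\tfrac12((A\sigma_t+\sigma_tA)y,y)_\partial=-t(A^2(1+A^2)^{-1/2}y,y)_\partial\le0 .$$
So (8) holds, and $\operatorname{ind}_{APS}(T)=I(W)$. ∎

### 3.3 Three consequences of the proof

**(a) Homotopy invariance.** $I(W)$ is unchanged by smooth invariant deformations of the metric, the Clifford multiplication and $\Phi$ over $W$, provided $v\neq0$ on $\partial W$ throughout. Indeed, (4) holds at each parameter, and the involutions $\chi$ vary continuously as in §3.2.

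**(b) Other lower-order terms.** Section 3.1 applies verbatim to any odd invariant first-order operator that has the symbol of $D$ and is symmetric on invariant sections. Such an operator acts as $\mathcal D$ plus a Hermitian endomorphism. Admissibility then refers to its own anticommutator with $ic(w)$.

**(c) Freezing coefficients.** Let $W$ be a small tube around a cocompact invariant submanifold $Y$, with normal bundle $\mathcal N$. Use the exponential map to view $W$ as a disc bundle in $\mathcal N$. An invariant metric connection on $\mathcal N$ identifies $T\mathcal N$ with the pull-back of $TN|_Y$. Radial parallel transport identifies $E$ with the pull-back of $E|_Y$.

Replace the metric and Clifford multiplication at $y\in\mathcal N$ by their values at $ty$, and let $t\to0$. By (a), we may compute $I(W)$ using data that are constant along the fibres. These data extend to the complete manifold $\mathcal N$.

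## 4. The contribution of a zero

For a linear map $M$ write $|M|=(M^*M)^{1/2}$. For $x\in Z$ define
$$\delta(x)=\operatorname{tr}|(\nabla v)_x|+\text{(lowest eigenvalue of }R_v(x)).$$

**Proposition 4.1.** *Let $U$ be an invariant union of components of a domain containing $Z$. If $\delta>0$ on $Z\cap U$, then $I(U)=0$.*

*Proof.* Let $x\in Z\cap U$. Polar decomposition gives a $G_x$-invariant endomorphism $\Theta_x$ of $T_xN$ with $\|\Theta_x\|\le1$ and $\Theta_x\nabla v=|\nabla v|$. Extend it to an invariant field of the same norm on a tube around $Gx$. Near this orbit, $R_v+\operatorname{tr}(\Theta\nabla v)>0$.

Both inequalities are convex in $\Theta$. An invariant partition of unity therefore gives a field $\Theta$ on $U$ that vanishes near $\partial U$, has $\|\Theta\|\le1$, and satisfies $R_v+\operatorname{tr}(\Theta\nabla v)>0$ on $Z\cap U$.

Let $X=\Theta v$. Then $|X|\le|v|$, and $\operatorname{div}_fX=\operatorname{tr}(\Theta\nabla v)$ on $Z\cap U$. Expanding $\|\nabla s+TX^\flat\otimes s\|^2\ge0$ and using (1) gives
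$$\|\nabla s\|^2+T^2\||v|s\|^2\ge T((\operatorname{div}_fX)s,s).$$
Choose $0<\theta<1$ with $R_v+\theta\operatorname{div}_fX>0$ on $Z\cap U$. Under the local boundary condition $(As,s)_\partial=0$, so (4) gives $\|\mathcal Ds\|^2\ge\theta\|\nabla s\|^2-C\|s\|^2$. By (5) with $h=1$,
$$\|\mathcal D_Ts\|^2\ge\Big(\big[(1-\theta)T^2|v|^2+T(R_v+\theta\operatorname{div}_fX)-C\big]s,s\Big).$$
By cocompactness, the bracket is positive everywhere for large $T$. Now apply (7). ∎

We next compute $\delta$ in the Hamiltonian setting. Fix $x\in Z$, and put $\xi=\mu(x)$ and $\beta=\Phi(x)\in\mathfrak g_x$. Let $b$ be the infinitesimal action of $\beta$ on $T_xN$. Split $T_xN$ into orthogonal complex lines on which $b=a_kJ$.

Also write $T_xN=O\oplus S$, where $O=T_x(Gx)$ and $S=O^\perp$, so that $b=b_O+b_S$. By equivariance of $\Phi$, the element $\beta$ is central in $\mathfrak g_x$. Hence, for $a>0$, the map $X\mapsto X^N(x)$ identifies $\mathfrak g_a$ with $O\cap\ker(b^2+a^2)$.

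**Proposition 4.2.** *We have*
$$\tfrac12\delta(x)=2\pi p\langle\xi,\beta\rangle+\sum_{a_k>0}a_k-\tfrac12\sum_{a>0}a\dim\mathfrak g_a\ \ge\ 2\pi p\langle\xi,\beta\rangle-\rho(\xi,\beta).$$

*Proof.* At $x$ we have $\nabla_Yv=(d\Phi(Y))^N+bY$. Also $\nabla v$ vanishes on $O$, because $v$ vanishes along the orbit. Thus
$$(\nabla v)_x=b_S+\Lambda,\qquad\Lambda:S\to O,\qquad\Lambda b_S=b_O\Lambda .$$
The last relation follows from the invariance of $v$.

For a skew endomorphism $M$ of $T_xN$, put $\gamma(M)=\frac i2\sum_jc(e_j)c(Me_j)$. Splitting $M$ into rotation planes shows that the lowest eigenvalue of $\gamma(M)$ is $-\frac12\operatorname{tr}|M|$. This eigenvalue is simple on $E_x$ if $M$ is invertible.

For a unit vector $e$, the operator $ic(e)c(Je)$ equals $+1$ on forms of degree $0$ along the line $\mathbb Ce$, and $-1$ on those of degree $1$. The endomorphism $m(\beta)_x$ is the infinitesimal action of $\beta$ on $E_x\cong\Lambda T_x^{1,0}N\otimes L_x^p$. Therefore
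$$-2i\,m(\beta)=c_0-\gamma(b),\qquad c_0=4\pi p\langle\xi,\beta\rangle+\sum_ka_k. \tag{9}$$
Substituting in (2) gives
$$R_v(x)=c_0+\gamma(\Omega),\qquad\Omega=b_S-b_O+\Lambda-\Lambda^*. \tag{10}$$

Since $\Lambda b_S=b_O\Lambda$, the off-diagonal blocks of $\Omega^2$ vanish. Hence $|\Omega|=P_S\oplus P_O$, where
$$P_S=(\Lambda^*\Lambda-b_S^2)^{1/2},\qquad P_O=(\Lambda\Lambda^*-b_O^2)^{1/2}.$$
Moreover $\operatorname{tr}|\nabla v|=\operatorname{tr}P_S$. So $\delta(x)=c_0+\frac12(\operatorname{tr}P_S-\operatorname{tr}P_O)$.

The polar isometry $(\ker\Lambda)^\perp\to\operatorname{im}\Lambda$ intertwines $P_S$ with $P_O$, and $b_S$ with $b_O$. On $\ker\Lambda$ we have $P_S=|b_S|$, and on $\ker\Lambda^*$ we have $P_O=|b_O|$. So $\Lambda$ drops out:
$$\delta(x)=c_0+\tfrac12\operatorname{tr}|b_S|-\tfrac12\operatorname{tr}|b_O|. \tag{11}$$
The stated equality follows from $\operatorname{tr}|b_S|+\operatorname{tr}|b_O|=2\sum|a_k|$ and $\operatorname{tr}|b_O|=\sum a\dim\mathfrak g_a$.

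For the inequality, note that $x$ is a critical point of $\mu_\beta$. The Hessian is $Y\mapsto\omega(bY,Y)$, which equals $-a_k|Y|^2$ on the $k$-th line. On $\ker(b^2+a^2)$ it is therefore non-degenerate, with $2\#\{k:a_k=a\}$ negative squares.

Differentiating $\mu_\beta(\exp(tX)x)=\langle\xi,\operatorname{Ad}_{\exp(-tX)}\beta\rangle$ twice shows that the Hessian restricts to $q$ on $\mathfrak g_a$. So it is non-positive on a subspace of dimension $\dim\mathfrak g_a-n_a$. Consequently
$$2\#\{k:a_k=a\}\ge\dim\mathfrak g_a-n_a.$$
Multiply by $a/2$ and sum over $a>0$. ∎

## 5. Proof of Theorem B

Let $Y=\mu^{-1}(0)$. Since $0$ is a regular value, $G$ acts locally freely near $Y$. There $v$ vanishes only on $Y$. So we can choose a domain $W=W_0\sqcup W_1$ containing $Z$, with $W_0$ a small tube around $Y$.

Under the hypothesis of Theorem B, Propositions 4.1 and 4.2 give $I(W_1)=0$. Theorem B now follows from Theorem A and the next result, a form of the usual Thom isomorphism argument.

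**Proposition 5.1.** *For every $p\geq1$, $I(W_0)=RR(N_0,L_0^p)$.*

*Proof.* Write $TN|_Y=\mathcal F\oplus\mathcal N\oplus J\mathcal N$. Here $\mathcal N$ is the normal bundle, $J\mathcal N$ is tangent to the orbits, and the complex bundle $\mathcal F$ descends to $TN_0$. Then
$$E|_Y=(\Lambda^{0,*}\mathcal F^*\otimes L^p)\,\widehat\otimes\,\Lambda(\mathcal N\otimes\mathbb C).$$
Use connections pulled back from the orbifold $N_0$, and freeze coefficients as in §3.3(c). The orbit directions in the total space of $\mathcal N$ are then the pull-back of $J\mathcal N$.

For $y,y'\in\mathcal N_x$ we have
$$\langle J\nabla_yv,y'\rangle=\omega(\nabla_yv,y')=(d\mu(y),d\mu(y'))_x .$$
This form is positive definite. Hence $v(y)=-JPy+O(|y|^2)$ with $P>0$. On a small tube, the linear homotopy from $v$ to $v_0(y)=-Jy$ has no zero off $Y$. It is induced by a homotopy of equivariant maps to $\mathfrak g$, since the action is locally free. So we may replace $v$ by $v_0$.

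By §3.3(b), $I(W_0)$ can be computed from a model operator on all of $\mathcal N$. Multiply $f$ by an invariant function so that $(\cdot,\cdot)$ is the $L^2$ product of the orbifold $\mathcal N/G$. On invariant sections the orbit derivatives vanish, and we take the model $D_{\rm hor}+Q$. Here $D_{\rm hor}$ is the Dirac operator along $\mathcal F$, and in an orthonormal frame of $\mathcal N$,
$$Q=\sum_j\big(c(e_j)\partial_{y_j}-iTy_jc(Je_j)\big),\qquad Q^2=\sum_j\big(-\partial_{y_j}^2+T^2y_j^2-T\big)+2T\deg ,$$
with $\deg$ the degree in $\Lambda(\mathcal N\otimes\mathbb C)$. For this model $R_{v_0}$ is bounded, so $h=1$ is admissible.

The operator $Q$ is equivariant under the orthogonal structure group of $\mathcal N$, so it anticommutes with $D_{\rm hor}$. The kernel of $D_{\rm hor}+Q$ is thus the intersection of the two kernels. The fibrewise kernel of $Q$ is the trivial even line spanned by $e^{-T|y|^2/2}$. On it, $D_{\rm hor}$ is the Dirac operator of $(N_0,L_0^p)$. ∎

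## 6. Proof of Theorem C and the Corollary

Write $\rho=\rho(\xi,\beta)$ and $H=\exp(\mathbb R\beta)$. The numbers $a$ with $\mathfrak g_a\ne0$ are integers. Each $n_a$ is even, because $q$ is $H$-invariant. So $\rho$ is an integer.

**Step 1: a Hamiltonian tube.** Choose an $H$-invariant splitting $\mathfrak g=\mathfrak h\oplus\mathfrak q\oplus\mathfrak p$ with $\mathfrak g_\xi=\mathfrak h\oplus\mathfrak q$. Use it to view $\mathfrak h^*$ and $\mathfrak q^*$ inside $\mathfrak g^*$. The form $\langle\xi,[\cdot,\cdot]\rangle$ is symplectic on $\mathfrak p$, so $\dim\mathfrak p^H$ is even.

Let $V$ be the unitary $H$-module that is the sum of:

- a trivial module of real dimension $\dim\mathfrak p^H$;
- $\rho-p\lambda$ lines of weight $+1$;
- $l\ge1$ lines of weight $-1$, with $l$ so large that $\dim_{\mathbb R} V>2\dim G$.

Put $\alpha_V=-\frac12\omega_V(z,dz)$. Define $\phi:V\to\mathfrak h^*$ by $\langle\phi(z),X\rangle=-\frac12\omega_V(z,Xz)$. On $G\times\mathfrak q^*\times V$ consider the one-form
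$$\alpha=\langle\xi+\eta+\phi(z),g^{-1}dg\rangle+\alpha_V .$$
It is invariant under $G$ and under the $H$-action $k(g,\eta,z)=(gk^{-1},k\eta,kz)$. On the generator of $X\in\mathfrak h$ it takes the constant value $-\langle\xi,X\rangle$.

Hence $\omega=-d\alpha$ descends to $G\times_H(\mathfrak q^*\times V)$. The connection $d+2\pi i\alpha$ descends to a prequantum connection on the line bundle associated with the character of weight $\lambda$. The moment map is $\mu=\operatorname{Ad}_g^*(\xi+\eta+\phi(z))$.

At $x=[e,0,0]$ we have $\mu(x)=\xi$, and the tangent space is the $\omega$-orthogonal sum of the symplectic spaces $\mathfrak p$, $\mathfrak q\oplus\mathfrak q^*$ and $V$. So $\omega$ is symplectic near $Gx$. Choose an invariant compatible $J$ there.

We count the negative squares of $\omega(bY,Y)$ on $\ker(b^2+a^2)$, for $a>0$.

- The summand $\mathfrak p$ contributes $\dim(\mathfrak p\cap\mathfrak g_a)-n_a$.
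- The summand $\mathfrak q\oplus\mathfrak q^*$ has the $b$-invariant Lagrangian $\mathfrak q$, so it contributes $\dim(\mathfrak q\cap\mathfrak g_a)$.
- The summand $V$ contributes $2(\rho-p\lambda)$ if $a=1$, and nothing otherwise.

Therefore
$$\sum_{a_k>0}a_k=\tfrac12\sum_{a>0}a\dim\mathfrak g_a-p\lambda. \tag{12}$$

**Step 2: the inner products.** As $H$-modules, $O\cong\mathfrak m:=\mathfrak q\oplus\mathfrak p$ and $S\cong\mathfrak q^*\oplus V$. So $\dim S^H=\dim O^H$. Let $\Lambda:S\to O\cong\mathfrak m$ map $S^H$ isometrically onto $O^H$ and vanish on $(S^H)^\perp$.

Identify a tube around $Gx$ with a disc bundle in $G\times_HS$ by the exponential map. Put
$$\Phi[g,y]=\operatorname{Ad}_g(\beta+\Lambda y).$$
In the splitting $\mathfrak m\oplus S$ of the tangent bundle, $v[e,y]=My$, where $M=\Lambda+b_S$ is injective on $S$. So $v$ vanishes only on $Gx$.

Let $N_2$ be an open tube on which $\langle\mu,\Phi\rangle>0$. Take any equivariant family of inner products $(\cdot,\cdot)'$ on $\mathfrak g^*$, and put $\Pi\zeta=\zeta-\frac{\langle\zeta,\Phi\rangle}{\langle\mu,\Phi\rangle}\mu$. Then
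$$(\zeta,\zeta')=\frac{\langle\zeta,\Phi\rangle\langle\zeta',\Phi\rangle}{\langle\mu,\Phi\rangle}+(\Pi\zeta,\Pi\zeta')'$$
is an equivariant family of inner products for which $\Phi$ is dual to $\mu$. By (12) and Proposition 4.2, $\delta(x)=0$.

**Step 3: a small closed tube $W_1$ around $Gx$ has $I(W_1)=\pm1$.** Freeze coefficients, using the connection defined by $\mathfrak m$, and take a cut-off function pulled back from $G/H$. By §3.3(b), $I(W_1)$ is the graded dimension of the kernel of
$$Q=\sum_jc(e_j)\partial_{y_j}+iTc(My)\qquad\text{on }L^2(S,E_x)^H .$$
On $H$-equivariant functions the derivative along $by$ equals $m(\beta)$. So on these functions
$$Q^2=-\sum_j\partial_{y_j}^2+T^2|My|^2+TR_v(x).$$
In particular, $h=1$ is admissible.

On all of $L^2(S,E_x)$, the right-hand side has lowest eigenvalue $T\delta(x)=0$. The corresponding eigenspace is an $H$-invariant Gaussian times the lowest eigenspace of $\gamma(\Omega)$, with $\Omega$ as in (10). Here $\Omega$ is invertible. So that eigenspace is spanned by a single vector $u$, which is homogeneous for the grading.

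The three summands $b_S$, $-b_O$ and $\Lambda-\Lambda^*$ of $\Omega$ act on mutually orthogonal subspaces. Their images under $\gamma$ commute, and $u$ is a lowest eigenvector for each. Thus $\gamma(b)u=\frac12(\operatorname{tr}|b_O|-\operatorname{tr}|b_S|)u$. By (9) and (11),
$$-2i\,m(\beta)u=\delta(x)u=0 .$$
So $u$ is $H$-invariant. The kernel of $Q$ is therefore one-dimensional, and $I(W_1)=\pm1$.

**Step 4: attaching a zero level.** Let $N_1=T^*G\times\mathbb{CP}^k$, with $k$ chosen so that $\dim N_1=\dim N_2$. Give it its standard prequantization, with $G$ acting by left translation on the first factor. This action is free and proper, the moment map is onto, and the reduced space is $\mathbb{CP}^k$.

The tube $N_2$ contains a free orbit, since $V$ has a line of weight $-1$. Choose free points of $N_1$ and $N_2$ with the same, necessarily non-zero, moment value. By the local normal form for proper Hamiltonian actions [BL], a neighbourhood of a free orbit is determined by the moment value and the dimension. So the two points have isomorphic Hamiltonian neighbourhoods, equivariantly diffeomorphic to $G\times\mathbb R^d$ with $d\ge2$. The prequantum bundles are isomorphic there too, since their quotient descends to a flat bundle on $\mathbb R^d$.

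In $\mathbb R^d$ put
$$F_1=[-2,1)\times(-1,1)^{d-1},\qquad F_2=(-1,2]\times(-1,1)^{d-1}.$$
Let $N_i'$ be $N_i$ with the closed set $G\times([-2,2]^d\setminus F_i)$ removed. Each $N_i'/G$ is connected. Glue $N_1'$ to $N_2'$ along the open set $G\times(F_1\cap F_2)=G\times(-1,1)^d$, and call the result $N$.

A sequence in the overlap that converges in both $N_1'$ and $N_2'$ has its limit in $G\times(F_1\cap F_2)$. So $N$ is Hausdorff, and likewise $N/G$ is Hausdorff. The action is proper on two invariant open sets covering $N$, and the quotient is Hausdorff, so the action is proper. Thus $N$ is a prequantized Hamiltonian $G$-manifold, $N/G$ is connected, and $N_0=\mathbb{CP}^k$.

Patch the inner products of Step 2 with any equivariant family on $N_1'$, using an invariant partition of unity. On $N_1'$ the action is free, so there $v=0$ only where $\mu=0$. Off $N_1'$, the map $\Phi$ is that of Step 2. Hence $Z=\mu^{-1}(0)\sqcup Gx$.

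**Step 5: completeness.** Extend $J$ from a neighbourhood of $Gx$ to an invariant compatible almost complex structure on $N$. Let $\psi\ge0$ be smooth, invariant and proper on $N/G$. By Sard's theorem there are disjoint compact intervals $\Delta_n$ of regular values that lie above $\psi(Z)$ and tend to infinity.

In each shell $\psi^{-1}(\Delta_n)$, multiply lengths along $\nabla\psi$ by an invariant function $\tau\ge1$, and divide lengths along $J\nabla\psi$ by $\tau$. Leave the orthogonal complement of these two directions unchanged. The new metric is still compatible with $\omega$.

Take $\tau=1$ near the boundary of each shell, and so large inside that every path crossing the shell has length at least $1$. Then bounded sets lie in cocompact sets, so the invariant metric is complete.

Theorem A, Proposition 5.1 and Step 3 now give $I_p=RR(N_0,L_0^p)\pm1$. ∎

**Proof of the Corollary.**

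(1) If $q\le0$ for all elliptic pairs, then $\rho=0$ and Theorem B applies for every $p\geq1$.

Conversely, suppose $q(X)>0$ for some elliptic pair and some $X$. The torus $\overline{\exp\mathbb R\beta}$ fixes $\xi$. Perturb $\beta$ in its Lie algebra so that it generates a circle, keeping $\langle\xi,\beta\rangle>0$ and $q(X)>0$. Rescale $\beta$ and $\xi$ by positive numbers so that the minimal period is $2\pi$ and $\lambda=1$.

The spaces $\mathfrak g_a$ are $q$-orthogonal, and $\ker\operatorname{ad}\beta$ lies in the radical of $q$. So some $n_a$ is positive, and $\rho\ge1$. Theorem C with $p=1$ gives a counterexample.

(2) Compact subgroups of connected nilpotent groups are central, and those of simply connected solvable groups are trivial. So the condition in (1) holds for these groups. For $SU(2)$, the element $\xi$ is dual to a positive multiple of $\beta$, so $q(X)$ is a negative multiple of $|[X,\beta]|^2$.

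Now let $G$ be connected, non-compact and semisimple with finite centre, with Killing form $\mathsf B$. In a Cartan decomposition, choose $\beta$ in the compact part and $X$ in the non-compact part with $[X,\beta]\ne0$. Let $\xi=-\mathsf B(\beta,\cdot)$. Then $(\xi,\beta)$ is an elliptic pair, and $q(X)=\mathsf B([X,\beta],[X,\beta])>0$.

(3) The inequality in Theorem B is homogeneous in $\beta=\Phi(x)$, so we may normalize $\beta$ to have minimal period $2\pi$. Then $2\pi\langle\xi,\beta\rangle$ is a positive integer, namely the weight on $L_x$. The only non-zero $\mathfrak g_a$ is the plane $\mathfrak g_2$, on which $q>0$. So $\rho=2$. Apply Theorem B for $p\ge3$, and Theorem C with $\lambda=1$ for $p=1,2$. ∎

## 7. Proof of Theorem D

**Lemma 7.1.** *Let a unimodular Lie group $G$ act properly and cocompactly on a non-empty symplectic manifold $Y$, with equivariant moment map $\mu$. Then every closed normal subgroup $U$ that acts freely is discrete.*

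*Proof.* We may assume that all components of $Y$ have the same dimension $2n$. Orthogonal projection onto the $U$-orbits, for an invariant metric, gives a $G$-equivariant connection form $\theta\in\Omega^1(Y,\mathfrak u)$. The one-form $\alpha=\langle\mu,\theta\rangle$ is $G$-invariant. For $X\in\mathfrak u$,
$$\iota_{X^Y}(\omega+d\alpha)=d\mu_X-d(\alpha(X^Y))=0 .$$
If $\mathfrak u\ne0$, it follows that $(\omega+d\alpha)^n=0$. Then $\omega^n$ is the differential of an invariant form. So some invariant vector field has positive divergence everywhere. This contradicts (1), since unimodularity allows us to take $\kappa=0$. ∎

**Step 1: the nilradical is compact.** Let $U$ be the largest connected nilpotent normal subgroup of $G_0$. It is closed, and normal in $G$. Its unique maximal compact subgroup $K$ is a torus that is normal in $G$, hence central in $G_0$. The quotient $U/K$ has no non-trivial compact subgroup.

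The set $P=\{y:\mu(y)|_{\mathfrak k}=0\}$ is closed, invariant and non-empty. Choose a compact set $C$ with $GC=N$. By the slice theorem, only finitely many subgroups of the torus $K$ occur as stabilizers of points of $C$. Every $K$-stabilizer in $N$ is $G$-conjugate to one of them.

So among the groups $K_y$ with $y\in P$ we can choose one, $K_1$, of largest dimension and then with the largest number of components. Every point of $P_1=P\cap N^{K_1}$ has $K$-stabilizer exactly $K_1$.

The normalizer $G_1$ of $K_1$ in $G$ contains $G_0$. So it is open, and hence unimodular. It preserves $P_1$, and we claim that it acts cocompactly there. Indeed, if $gy\in P_1$ with $y\in C$, then $g^{-1}K_1g=K_y$ is one of finitely many groups. So $g$ lies in one of finitely many cosets $G_1g_j$, and $P_1\subset G_1\cdot\bigcup_j g_jC$.

The components of $N^{K_1}$ that meet $P_1$ form a Hamiltonian $K/K_1$-manifold. Its zero level is $P_1$, on which $K/K_1$ acts freely. Thus $Y=P_1/K$ is a non-empty symplectic manifold. The unimodular group $G_1/K$ acts on $Y$ properly and cocompactly, with moment map induced by $\mu$.

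The normal subgroup $U/K$ acts freely on $Y$, because its stabilizers are compact. By Lemma 7.1, $U=K$.

**Step 2: $G_0$ is compact.** Let $\mathfrak r$ be the radical of $\mathfrak g$. The ideal $[\mathfrak r,\mathfrak r]$ lies in the nilradical $\mathfrak k$, which is central. So $\mathfrak r$ is nilpotent, and $\mathfrak r=\mathfrak k$. Therefore
$$\mathfrak g=\mathfrak k\oplus\mathfrak c\oplus\mathfrak s,$$
where $\mathfrak c$ is compact semisimple and $\mathfrak s$ is the sum of the non-compact simple ideals. The ideal $\mathfrak s$ and its Killing form $\mathsf B$ are $\operatorname{Ad}(G)$-invariant. By properness, $\mathsf B$ is negative definite on $\mathfrak s\cap\mathfrak g_y$ for every $y$.

Let $\zeta:N\to\mathfrak s$ be the $\mathsf B$-dual of $\mu|_{\mathfrak s}$, and put $\psi=\mathsf B(\zeta,\zeta)$. This invariant function attains its maximum at some point $y$. There
$$0=d\psi_y=2\omega(\zeta(y)^N,\cdot),$$
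so $\zeta(y)\in\mathfrak s\cap\mathfrak g_y$. Hence $\psi\le0$ everywhere.

Suppose $\mathfrak s\neq0$, and take $x\in\mu^{-1}(0)$. The image of $d\zeta_x$ is the $\mathsf B$-orthogonal complement of the negative definite subspace $\mathfrak s\cap\mathfrak g_x$. So it contains a vector $X$ with $\mathsf B(X,X)>0$. Along a suitable curve through $x$ we get $\psi=t^2\mathsf B(X,X)+O(t^3)$, which contradicts $\psi\le0$.

Thus $\mathfrak s=0$. Since $K$ is compact, Weyl's theorem shows that $G_0$ is compact.

**Step 3: the index.** Take $W=N$ in Theorem A. Then $I_p$ is the index of $D^+$ on invariant sections, so it does not depend on the family of inner products. By [MZ, Theorem 2.7] and Bunke's appendix to [MZ], $I_1$ is the $K$-theoretic quantity in the Hochs–Landsman conjecture.

Choose an $\operatorname{Ad}(G_0)$-invariant inner product on $\mathfrak g^*$, multiply it by $f^2$, and average as in §2.1. Since $G_0$ is normal in $G$, every member of the resulting equivariant family is $\operatorname{Ad}(G_0)$-invariant. No $\operatorname{Ad}(G)$-invariant inner product is needed.

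At $x\in Z$, with $\beta=\Phi(x)$ and the dual inner product on $\mathfrak g$,
$$q(X)=(\beta,[X,[X,\beta]])_x=-|[X,\beta]|_x^2\le0 .$$
So $\rho=0$ on $Z\setminus\mu^{-1}(0)$. Theorem B gives $I_p=RR(N_0,L_0^p)$ for all $p\ge1$.

**Step 4: an empty reduced space.** Let $G=SL_2(\mathbb R)$ act on the hyperbolic plane. Let $L$ be the canonical bundle, which prequantizes a positive multiple of the area form. The circle stabilizing a point acts non-trivially on the fibre of $L$. Hence $\mu$ never vanishes, and $E^+=L$ has no non-zero invariant section. The invariant sections of $E^-=\Lambda^{1,1}T^*N$ are the multiples of the area form. So $I_1=-1$, although $N_0=\emptyset$. ∎
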